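# Cereceda's conjecture holds with O(√d) additional colours

Claude

*Autonomous unpublished manuscript*

## Abstract

Cereceda conjectured that, for k ≥ d+2, any two k-colourings of an n-vertex d-degenerate graph are joined by O(n²) single-vertex recolourings. A quadratic bound was known only for k ≥ 3(d+1)/2, and a subquadratic bound only for k ≥ 2d+2. We prove the quadratic bound for all k ≥ d+√d+3. For k ≥ d+√(2d)+3 we prove that n^{1+o(1)} steps suffice, with every vertex recoloured only n^{o(1)} times. For k ≥ (1+ε)d and d large, we obtain a quadratic bound whose constant depends only on ε. The main new tool is a localisation lemma for greedy list colourings. It can be nested to any depth while costing each vertex only one colour in total.

## 1. Introduction

A *recolouring sequence* is a sequence of proper (list) colourings in which consecutive colourings differ on one vertex. The graph 𝒞_k(G) has the proper k-colourings of G as its vertices, and two are adjacent when they differ on one vertex.

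Hatanaka, Ito and Zhou [9] asked which graph parameters make it tractable to find recolouring sequences, and short ones. They gave fixed-parameter algorithms for the number of colours combined with modular-width or vertex cover number. Sparsity alone is not enough: the problem is PSPACE-complete for bounded bandwidth and a bounded number of colours [12].

On the other hand, if G is d-degenerate and k ≥ d+2, a recolouring sequence always exists [6, 7]. The central question is then how long it must be.

**Conjecture (Cereceda [5]).** If G is a d-degenerate graph on n vertices and k ≥ d+2, then diam 𝒞_k(G) = O_d(n²).

For k = d+2 the quadratic bound would be optimal [1].

### Previous results

The following bounds are known for general d-degenerate graphs.

- Cereceda [5] proved a quadratic bound for k ≥ 2d+1.
- Bousquet and Perarnau [4] proved a linear bound for k ≥ 2d+2.
- Bousquet and Heinrich [3] proved the bound O_d(n^{⌈(d+1)/(k−d−1)⌉}) for all k ≥ d+2. For k ≥ 3(d+1)/2 they obtained Cn² with C an absolute constant.

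To our knowledge these remain the best general bounds; see the recent account in [13]. Bousquet and Heinrich proposed improving the factor 3/2. They also asked for better bounds in the range 3(d+1)/2 ≤ k ≤ 2d+1, and whether the conjecture holds with a constant independent of d. Linear bounds with fewer than 2d+2 colours are known for special classes, such as chordal graphs with 2d+1 colours [11].

### New results

Throughout, G is a d-degenerate graph on n ≥ 2 vertices, and d ≥ 1.

**Theorem 1.** If k ≥ d+√(2d)+3, then any two k-colourings of G are joined by a sequence that recolours each vertex at most exp(O_d(√(log n))) times. In particular, diam 𝒞_k(G) ≤ n^{1+o(1)}.

**Theorem 2.** Fix d and s ≥ 2, and let k = d+s. Then

$$\operatorname{diam}\mathcal C_k(G)\le n^{\max\{1,E\}+o(1)},\qquad\text{where } E=\frac{2d+4s-6}{s^2-3s+4}.$$

Moreover, diam 𝒞_k(G) = O_d(n²) for every k ≥ d+√d+3.

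**Theorem 3.** For every ε > 0 there are d₀ and C such that diam 𝒞_k(G) ≤ Cn² whenever d ≥ d₀ and k ≥ (1+ε)d.

| Diameter bound | Previously known | This paper |
|---|---|---|
| n^{1+o(1)} | k ≥ 2d+2 | k ≥ d+√(2d)+3 |
| O_d(n²) | k ≥ 3(d+1)/2 | k ≥ d+√d+3 |
| Cn², with C independent of d | k ≥ 3(d+1)/2 | k ≥ (1+ε)d, d large |
| Exponent of n for k = d+s | about d/s | about max{1, 2d/s²} |

Each of the three thresholds is now (1+o(1))d. This is asymptotically optimal, because 𝒞_{d+1}(K_{d+1}) is disconnected. We do not settle the case k = d+2.

Theorems 1 and 2 follow from list-colouring versions, Theorems 9 and 11. Their proofs are constructive. Corollary 10 also improves the known bounds for graphs of bounded maximum average degree.

### The method

We take two ideas from Bousquet and Heinrich [3]. The first is to make a colouring greedy by sweeping backwards along a degeneracy order. The second is that two colourings which both leave some colours unused can be connected by solving problems on a smaller palette. Their sweep solves such problems about n times, so each reduction of the palette costs a factor of about n.

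We show that changes to a greedy colouring can be confined. Given a set X of vertices, one can freeze every vertex far from X, together with a suitable set of nearer vertices, so that each unfrozen vertex loses at most one spare colour. The vertices of X lose none.

We use this to sweep by divide and conquer, inside nested regions of decreasing radius. Each region lies in the part of the previous region where nothing was lost, so the losses do not add up. A reduction of the palette then costs a factor n^{o(1)} and one spare colour. Starting with a spare colours, we can remove (a−1)+(a−2)+⋯+1 colours from the palette. This is the source of the square root.

## 2. Definitions

A d-degenerate graph has an acyclic orientation with all in-degrees at most d. We therefore work with acyclic digraphs.

If u→v is an arc, then u is a *parent* of v and v is a *child* of u. We write P(v) for the set of parents of v and N(v) for the set of all its neighbours. A *topological order* lists parents before children. A vertex set is *initial* if it contains all parents of its members. The *height* of a digraph, or of a vertex set, is the maximum number of vertices on a directed path inside it.

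Let dist(X,v) be the length of a shortest directed path from X to v, or ∞ if there is none. Put B(X,r) = {v : dist(X,v) ≤ r}. A subscript indicates the digraph when necessary.

An *instance* H consists of an acyclic digraph, a linearly ordered *palette* of colours, and a list L(v) of palette colours for each vertex v. A *colouring* of H is a proper colouring from these lists. The *slack* of v is

$$|L(v)|-|P(v)|-1.$$

A *(q,a)-instance* has a palette of q colours and slack at least a at every vertex. We always have a ≥ 1. The k-colourings of G are the colourings of a (k, k−d−1)-instance.

In a (q,a)-instance every vertex has at most q−1 parents. Hence, for every v and every integer r ≥ 0,

$$|\{x:\operatorname{dist}(x,v)\le r\}|\le q^r. \tag{1}$$

No bound on the number of children is assumed.

### Greedy colourings

A colouring φ is *greedy at v* if every colour of L(v) smaller than φ(v) appears on a parent of v. It is *greedy outside X* if it is greedy at every vertex not in X.

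A (q,a)-instance has exactly one colouring that is greedy at every vertex. We call it *the greedy colouring*. It gives v one of the first |P(v)|+1 colours of L(v), so it omits the last a colours of the palette. By reordering the palette, we see that any given set of at most a colours is omitted by some colouring.

### Freezing

Let φ be a colouring of H and let Z be a vertex set. The instance H[Z,φ] has the subdigraph induced by Z, the same palette, and the lists

$$L(v)\setminus\varphi(N(v)\setminus Z).$$

We call the vertices outside Z *frozen*. The restriction φ|_Z is a colouring of H[Z,φ]. Every recolouring sequence in H[Z,φ] is valid in H, with the frozen vertices coloured by φ.

A colour c ∈ L(v) is *lost* at v ∈ Z if it appears on a frozen child of v and on no frozen parent of v. We use two facts.

**(F1)** Freezing lowers the slack of v by at most the number of colours lost at v. In particular, freezing an initial set lowers no slack.

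Indeed, every other colour removed from L(v) is compensated by the removal of a parent.

**(F2)** If φ is greedy at v ∈ Z in H, then φ|_Z is greedy at v in H[Z,φ]. If the frozen set is initial, the converse holds too.

Indeed, a smaller colour that remains in the list appears on a parent, and that parent cannot be frozen. If the frozen set is initial, every colour removed from the list appears on a parent, which gives the converse.

### Cost

The *cost* of a recolouring sequence is the maximum number of times it recolours any one vertex.

For an acyclic digraph D, let R_D(q,a) be the least R ≥ 1 with the following property: in every (q,a)-instance on an induced subdigraph of D, any two colourings are joined by a sequence of cost at most R. Let R_n(q,a) be the maximum of R_D(q,a) over all D with at most n vertices.

If q ≤ a+1, a (q,a)-instance has no edges. Thus

$$R_D(q,a)=1\qquad\text{for } q\le a+1, \tag{2}$$

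and we adopt this value also when q ≤ 0.

The next observation, from [3], lets us consider only the smallest admissible k.

**(F3)** Let k ≥ k₀ ≥ d+1 and R ≥ 1. Suppose that in every induced subgraph of G, any two k₀-colourings are joined at cost at most R using k₀ colours. Then any two k-colourings of G are joined at cost at most 2R.

To see this, fix a k₀-colouring γ of G. Given a k-colouring, let U be the set of vertices with colours larger than k₀. Recolour G−U to γ using the first k₀ colours. Then give each vertex of U its colour in γ. This reaches γ at cost at most R.

## 3. Using omitted colours

The two lemmas of this section adapt the "full colours" method of [3].

**Lemma 4.** Let 1 ≤ b ≤ a, and let H be a (q,a)-instance on an induced subdigraph of D. Any two colourings of H that each omit at least b palette colours are joined at cost at most 3q·R_D(q−b,a).

*Proof.* We may assume that H is nonempty, so q ≥ b+1. Put R = R_D(q−b,a).

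First suppose that both colourings omit the same set T of b colours. Starting from either colouring, visit the vertices in topological order. If some colour of L(v)∩T appears on no parent of v, recolour v with the least such colour. This is proper, because the children of v do not yet use T.

By induction along the order, the set F of recoloured vertices and their new colours do not depend on the starting colouring. If v ∉ F, then every colour of L(v)∩T appears on a parent in F. Deleting the vertices F and the colours T therefore leaves a (q−b,a)-instance. We connect the two remaining colourings in that instance, which creates no conflict with F. The total cost is at most max{2,R} ≤ 2R.

Next let T and T′ be sets of b colours with |T∪T′| = b+1. Take two orders of the palette that both begin with the colours outside T∪T′, in the same order, and that end with T and T′ respectively. The corresponding greedy colourings γ and γ′ omit T and T′ respectively. By induction along a topological order, each colour outside T∪T′ is used on the same vertices by γ and γ′.

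Let Y be the set of the remaining vertices. For v ∈ Y, every colour of L(v)∖(T∪T′) appears on a parent outside Y. Hence

$$|P(v)\cap Y|\le |P(v)|-\big(|L(v)|-b-1\big)\le b-a\le0.$$

So Y is independent, and γ and γ′ are joined at cost at most 1.

Any two sets of b colours are linked by at most b exchanges of one element. Combining the two constructions gives cost at most (b+1)·2R+b ≤ 3qR. ∎

**Lemma 5.** Let a, b and H be as in Lemma 4. Let I be a set of vertices without parents, and let φ be greedy outside I. Then φ can be transformed into the greedy colouring of H at cost at most 6q²·R_D(q−b,a).

*Proof.* The set I is independent and initial. Freezing I, in any colouring, leaves a (q,a)-instance by (F1). By (F2), the colouring outside I initially omits at least b colours. We maintain this property.

Treat each palette colour c in turn. Freeze I, and use Lemma 4 to make the colouring outside I omit a set of b colours containing c. Then give colour c to every x ∈ I with min L(x) = c.

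Finally, freeze I again and use Lemma 4 to reach the greedy colouring of the remaining instance. By (F2), the result is the greedy colouring of H. Each vertex of I was recoloured at most once, and Lemma 4 was used q+1 ≤ 2q times. ∎

## 4. Localisation and the recursive sweep

### 4.1 The localisation lemma

Theorems 1 and 2 use only the case t = 1 of the next lemma.

**Lemma 6.** Let H be an instance with a palette of q colours. Let t ≥ 1 be an integer and put r = 2⌈q/t⌉. Let X be a vertex set, and let φ be a colouring that is greedy outside X. Then there is a set Z with X ⊆ Z ⊆ B(X,r) such that passing from H to H[Z,φ]

- lowers the slack of no vertex of X, and
- lowers the slack of every other vertex of Z by at most t.

*Proof.* Identify the palette with {1,…,q}. Put π(c) = ⌈c/t⌉ and ρ(v) = dist(X,v). Define

$$Z=\{v:\rho(v)<2\pi(\varphi(v))\}.$$

Then X ⊆ Z ⊆ B(X,r).

Suppose that a colour c is lost at v ∈ Z. Some child w ∉ Z of v has colour c, so

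$$2\pi(c)\le\rho(w)\le\rho(v)+1.$$

In particular ρ(v) ≥ 1. Thus v ∉ X, and φ is greedy at v.

We claim that also ρ(v) ≤ 2π(c). If c ≥ φ(v), then ρ(v) < 2π(φ(v)) ≤ 2π(c). If c < φ(v), then some parent u of v has colour c. Since c is lost, u is not frozen. Hence ρ(u) < 2π(c), and ρ(v) ≤ ρ(u)+1 ≤ 2π(c).

The two inequalities give π(c) = ⌈ρ(v)/2⌉. At most t colours satisfy this equation, and no colour is lost on X. The lemma follows from (F1). ∎

### 4.2 Sweeps

Let H be a (q,b)-instance with vertex set V. Let I be an initial set, and let φ be greedy outside I. Partition I into sets I₁,…,I_p, possibly empty, such that each union I₁∪⋯∪I_j is initial. For 1 ≤ j ≤ p+1, put

$$U_j=V\setminus(I_1\cup\dots\cup I_{j-1}),\qquad H_j=H[U_j,\varphi].$$

Let γ_j agree with φ outside U_j and with the greedy colouring of H_j on U_j. Then γ₁ is the greedy colouring of H, and γ_{p+1} = φ by (F2).

A *sweep* performs stages j = p, p−1, …, 1, where *stage j* transforms γ_{j+1} into γ_j. Stage j takes place in H_j and starts from the restriction ψ_j of γ_{j+1} to U_j. It has two properties.

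**(S1)** No vertex has smaller slack in H_j than in H. In H_j, the set I_j is initial and ψ_j is greedy outside I_j.

This follows from (F1), (F2) and the identity H_{j+1} = H_j[U_{j+1},ψ_j].

**(S2)** Suppose that I_j ⊆ Z ⊆ U_j and that H′ = H_j[Z,ψ_j] is a (q,b)-instance. Replace ψ_j on Z by the greedy colouring of H′. The resulting colouring of H_j omits the last b colours.

Indeed, on Z it is the greedy colouring of H′. On U_j∖Z ⊆ U_{j+1} it agrees with the greedy colouring of H_{j+1}. Both are (q,b)-instances.

The greedy colouring of H_j also omits the last b colours. So once the colouring in (S2) is reached, Lemma 4 completes stage j.

### 4.3 The recursion

**Lemma 7.** Let b, t, K ≥ 1 and ℓ ≥ 0 be integers, and put

$$r=2\lceil q/t\rceil,\qquad M=6q^2R_D(q-b,b).$$

Let H be a (q,b)-instance on an induced subdigraph of D. Suppose that

1. I is an initial set of height at most K^ℓ;
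2. every vertex of B_H(I,ℓr) has slack at least b+t;
3. φ is a colouring that is greedy outside I.

Then φ can be transformed into the greedy colouring of H so that each vertex v is recoloured at most KM(1+ℓ·w(v)) times, where

$$w(v)=|\{x\in I:\operatorname{dist}_H(x,v)\le \ell r\}|.$$

*Proof.* We use induction on ℓ. If ℓ = 0, then I is initial and independent, so its vertices have no parents. Lemma 5 with a = b gives cost at most M.

Let ℓ ≥ 1. For x ∈ I, let λ(x) be the maximum number of vertices on a directed path ending at x. Every such path lies in I. For 1 ≤ j ≤ K, put

$$I_j=\{x\in I:(j-1)K^{\ell-1}<\lambda(x)\le jK^{\ell-1}\}.$$

These sets partition I. Since λ increases strictly along arcs, each I_j has height at most K^{ℓ−1}, and each I₁∪⋯∪I_j is initial. We sweep with this partition.

Consider stage j. By (S1), we may apply Lemma 6 to H_j and ψ_j with

$$X_j=B_{H_j}(I_j,(\ell-1)r).$$

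We obtain a set Z_j with

$$X_j\subseteq Z_j\subseteq B_{H_j}(I_j,\ell r)\subseteq B_H(I,\ell r).$$

By hypothesis 2 and (S1), every vertex of Z_j has slack at least b+t in H_j. Therefore H′ = H_j[Z_j,ψ_j] is a (q,b)-instance, and the vertices of X_j still have slack at least b+t in H′.

The three hypotheses now hold for H′, I_j and ψ_j|_{Z_j}, with ℓ−1 in place of ℓ and with the same b and t:

1. I_j is initial in H′ and has height at most K^{ℓ−1}.
2. B_{H′}(I_j,(ℓ−1)r) is contained in X_j.
3. ψ_j|_{Z_j} is greedy outside I_j, by (F2).

By induction we can recolour Z_j to the greedy colouring of H′. By (S2), Lemma 4 with a = b then completes the stage at further cost at most M.

It remains to count the recolourings of a vertex v. Let w_j(v) be the number of x ∈ I_j with dist_H(x,v) ≤ ℓr, so that Σ_j w_j(v) = w(v).

If v ∉ Z_j, the recursive call in stage j does not recolour v. If v ∈ Z_j, then w_j(v) ≥ 1. Distances in H′ are at least those in H, so the call recolours v at most

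$$KM\big(1+(\ell-1)w_j(v)\big)\le KM\ell\, w_j(v)$$

times. The recursive calls thus contribute at most KMℓ·w(v) in total. The K applications of Lemma 4 contribute at most KM. ∎

By (1), the sequence in Lemma 7 has cost at most

$$6(\ell+1)K\,q^{\ell r+2}\,R_D(q-b,b). \tag{3}$$

**Proposition 8.** Let q, b, t, K and ℓ be positive integers, and put r = 2⌈q/t⌉. If D has height at most K^ℓ, then

$$R_D(q,b+t)\le 12(\ell+1)K\,q^{\ell r+2}\,R_D(q-b,b).$$

*Proof.* In a (q,b+t)-instance, apply Lemma 7 with I the whole vertex set. Hypothesis 3 then holds for every colouring. Join any two colourings through the greedy colouring and use (3). ∎

## 5. Almost linear diameter

**Theorem 9.** Let a ≥ 1 and q ≤ a(a−1)/2+2. If D has height at most h, where h ≥ 2, then

$$R_D(q,a)\le\exp\big(O_q(\sqrt{\log h})\big).$$

*Proof.* We use induction on q. If q ≤ a+1, apply (2). This covers the case a = 1, so we may assume a ≥ 2.

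Apply Proposition 8 with t = 1, b = a−1, ℓ = ⌈√(log₂ h)⌉ and K = 2^ℓ. Then K^ℓ ≥ h, and

$$R_D(q,a)\le 12(\ell+1)2^\ell q^{2q\ell+2}\,R_D(q-a+1,a-1).$$

The factor in front is exp(O_q(√(log h))). Also q−a+1 ≤ (a−1)(a−2)/2+2, so the induction hypothesis applies. ∎

*Proof of Theorem 1.* By (F3), we may take k = d+⌈√(2d)⌉+3. Put a = k−d−1. Since a−2 ≥ √(2d), we have d ≤ (a−1)(a−2)/2. This is equivalent to k ≤ a(a−1)/2+2. Apply Theorem 9 with q = k and h = n. ∎

Theorem 9 depends only on the height, so it gives more under a density condition. Suppose that G has maximum average degree at most d+1−δ, where δ > 0. Improving a theorem of Feghali [8], Zheng and Lu [13] proved that

$$\operatorname{diam}\mathcal C_k(G)=O_{d,k,\delta}\big(n(\log n)^{\lfloor d/(k-d-1)\rfloor}\big)\qquad\text{for }k\ge d+2.$$

In our range of k, the exponent of the logarithm can be replaced by o(1).

**Corollary 10.** Fix d and δ > 0. If G has maximum average degree at most d+1−δ and k ≥ d+√(2d)+3, then diam 𝒞_k(G) ≤ n(log n)^{o(1)}.

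*Proof.* We use the layering of [8]. In every induced subgraph, at least a δ/(d+1) fraction of the vertices have degree at most d. Among them is an independent set containing at least a δ/(d+1)² fraction of all the vertices of the subgraph.

Orient the edges incident with this set towards it, delete the set, and repeat. This gives an acyclic orientation of G with in-degrees at most d and height O_{d,δ}(log n). Now argue as for Theorem 1. The cost is exp(O_{d,δ}(√(log log n))) for large n. ∎

## 6. The general exponent and the quadratic bound

Put μ_a = a(a−1)/2+1. Theorem 9 gives R_n(q,a) ≤ n^{o(1)} for q ≤ μ_a+1. We now treat larger palettes. In this section q and a are fixed and n tends to infinity.

**Theorem 11.** If a ≥ 1 and q ≥ μ_a+2, then R_n(q,a) ≤ n^{e(q,a)+o(1)}, where

$$e(q,a)=\frac{q+a-2}{\mu_a}-1.$$

*Proof.* First let a = 1. Sweep over the whole vertex set, with each I_j a single vertex, and perform each stage by Lemma 5. This gives R_n(q,1) ≤ 12q²n·R_n(q−1,1). By (2), R_n(q,1) = O_q(n^{q−2}), and e(q,1) = q−2.

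Now let a ≥ 2. Put b = a−1, κ = b/μ_a and N = ⌈n^{1−κ}⌉. Since μ_a = μ_b+b, we have 1−κ = μ_b/μ_a > 0. We claim that

$$R_n(q,a)\le n^{\kappa+o(1)}R_n(q-b,a)+n^{o(1)}R_N(q-b,b). \tag{4}$$

Let H be a (q,a)-instance with at most n vertices, and let φ be any colouring of it. Put ℓ = ⌈√(log₂ n)⌉, K = 2^ℓ and r = 2q. Give each vertex x the weight |B_H({x},(ℓ+1)r)|. By (1), the total weight is at most n·q^{(ℓ+1)r} = n^{1+o(1)}.

Cut a topological order into as few consecutive intervals I₁,…,I_p as possible, subject to each interval being a single vertex or having weight at most N. By minimality, any two consecutive intervals have total weight greater than N. Hence p ≤ n^{κ+o(1)}. We sweep with this partition. Each H_j is a (q,a)-instance.

If I_j is a single vertex, Lemma 5 performs stage j at cost at most 6q²R_n(q−b,a).

Otherwise, apply Lemma 6 to H_j and ψ_j with t = 1 and X = B_{H_j}(I_j,ℓr). The resulting set Z_j lies in B_H(I_j,(ℓ+1)r). Its size is therefore at most the weight of I_j, which is at most N.

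The instance H′ = H_j[Z_j,ψ_j] has slack at least b everywhere and at least b+1 on X. The set I_j is initial in H′ and has height at most n ≤ K^ℓ, and ψ_j|_{Z_j} is greedy outside I_j. So Lemma 7 applies, with D the digraph of H′. By (3), it recolours Z_j to the greedy colouring of H′ at cost at most n^{o(1)}R_N(q−b,b).

By (S2), Lemma 4 now completes the stage. We apply it in the (q,a)-instance H_j, so its cost is at most 3qR_n(q−b,a).

The sets I_j are disjoint. By (1), each vertex therefore belongs to at most q^{(ℓ+1)r} = n^{o(1)} of the sets Z_j. Summing over the stages, and joining two colourings through the greedy colouring, proves (4).

We finish by induction on q, bounding the exponents of the two terms of (4) up to o(1).

*First term.* If q−b ≥ μ_a+2, its exponent is at most κ+e(q−b,a) = e(q,a). Otherwise Theorem 9 applies, and the exponent is at most κ < a/μ_a ≤ e(q,a).

*Second term.* We have q−b ≥ μ_b+2. Its exponent is therefore at most

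$$(1-\kappa)\,e(q-b,b)=\frac{q-2-\mu_b}{\mu_a}=\frac{q+a-3}{\mu_a}-1<e(q,a).\qquad∎$$

*Proof of Theorem 2.* Take q = d+s and a = s−1. The diameter is at most n·R_n(q,a), and 1+e(q,a) = E. The first assertion follows from Theorem 9 if q ≤ μ_a+1, and from Theorem 11 otherwise.

The inequality E < 2 is equivalent to

$$d<s^2-5s+7=(s-3)^2+s-2.$$

It holds for s = ⌈√d⌉+3. For this s we thus have R_n(d+s,s−1) = O_d(n). By (F3), the quadratic bound extends to all larger k. ∎

## 7. A constant independent of d

*Proof of Theorem 3.* We may assume ε ≤ 1. By (F3), it suffices to prove a cost bound O_ε(n) when k = ⌈(1+ε)d⌉, so that k ≤ 2d. Let D be an acyclic orientation of G with in-degrees at most d. Put

$$a=k-d-1,\qquad m=\lceil 8/\varepsilon\rceil,\qquad t=\lfloor a/(2m)\rfloor.$$

For d₀ large enough we have a ≥ εk/4 and a ≥ 2m. Hence t ≥ a/(4m) ≥ εk/(16m).

Starting from R_D(k,a), apply Proposition 8 repeatedly with this t, with ℓ = 2m, and with K = ⌈n^{1/(2m)}⌉. Stop as soon as (2) applies. During the first m applications the slack stays at least a/2, so each application removes at least a/2 colours. Since ma/2 ≥ k, we stop after at most m applications.

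In every application, r ≤ 2⌈k/t⌉ = O_ε(1). Also K^m ≤ 2^m√n. So there is a constant c = c(ε) such that

$$R_D(k,a)\le c\,d^{\,c}\sqrt n.$$

If n ≥ d^{2c}, this is at most cn and we are done.

Suppose now that n < d^{2c}. Let α and β be two k-colourings. Fix a topological order v₁,…,v_n and put S_j = {v₁,…,v_j}.

Assign each vertex to one of m classes V₁,…,V_m, and each colour to one of m+1 blocks Q₀,…,Q_m, independently and uniformly at random. We claim that, with positive probability,

$$|Q_i\setminus\varphi(P(v)\cap S_j)|>|\{u\in P(v)\setminus S_j: u\text{ is in the same class as }v\}| \tag{5}$$

for all φ ∈ {α,β}, all vertices v, all 0 ≤ i ≤ m and all 0 ≤ j ≤ n.

Fix φ, v, i and j, put f = |P(v)∩S_j|, and condition on the class of v. Each side of (5) is a sum of at most 2d independent indicator variables. The mean of the left side exceeds the mean of the right side by at least

$$\frac{k-f}{m+1}-\frac{d-f}{m}=\frac{m(k-d)-(d-f)}{m(m+1)}\ge\frac{7d}{m(m+1)}.$$

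By Hoeffding's inequality [10], such a sum differs from its mean by at least x with probability at most 2exp(−x²/d). So (5) fails with probability exp(−Ω_ε(d)). There are 2n(n+1)(m+1) conditions, which is polynomial in d. The claim follows for d₀ large enough.

Fix classes and blocks satisfying (5), and let φ ∈ {α,β}. Say that a colouring is in *state j* if it agrees with φ on S_j and colours V_i∖S_j from Q_i for every i ≥ 1. The colouring φ itself is in state n.

To pass from state j to state j−1, let V_i be the class containing v_j, and do the following.

1. Recolour V_i∖S_j with colours from Q₀, in topological order.
2. Recolour V_i∖S_{j−1} with colours from Q_i, in topological order.

When a vertex is treated, none of its children has a colour in the target block. The only parents that can have such a colour are those in its own class and those in S_j (in step 1) or S_{j−1} (in step 2). So (5) provides an available colour.

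We thus reach colourings α₀ and β₀ in state 0 from α and β, each at cost at most 2n. To pass from α₀ to β₀, treat the classes one at a time. Move V_i into Q₀ using (5) with j = 0, and then give its vertices their colours in β₀. The total cost is at most 4n+2. ∎

## 8. What remains open

Cereceda's conjecture remains open for k = d+2, where Theorem 2 recovers the exponent d+1 of [3]. It has also been suggested that the diameter is linear as soon as k ≥ d+3 [2]. In our proof, the slack lost at different scales of one sweep does not accumulate, but the slack lost in successive reductions of the palette does. That accumulation is the only reason the argument needs about √d spare colours.
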